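\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GK}{GKdim}

\title{Calabi-Yau algebras from arbitrary solvable pairs of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

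\begin{document}

\begin{abstract}
Two derivations $\Delta,\Gamma$ of a commutative algebra $A$, with $[\Delta,\Gamma]=\Delta$ locally nilpotent, define a Poisson bracket $\Delta\wedge\Gamma$ and an associative product $\ast$ on $A$.
Beck and Lecoutre proved that $(A,\ast)$ is Calabi-Yau exactly when the bracket is unimodular, provided that $A$ is a polynomial ring, the derivations are linear, and $\Gamma$ has distinct nonzero eigenvalues.

We remove these three hypotheses.
For every finitely generated $A$ and every such pair, $(A,\ast)$ is finitely presented and noetherian, and it is Calabi-Yau if and only if $A$ is smooth and $\Delta\wedge\Gamma$ is unimodular.
It is skew Calabi-Yau if and only if $A$ is smooth and has a volume form, and we give a closed formula for its Nakayama automorphism.
The main tool is an Ore extension shared by $A$ and $(A,\ast)$.
\end{abstract}

\maketitle

\tableofcontents

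\section*{Introduction}

A guiding principle of quantization is that Calabi-Yau algebras should correspond to unimodular Poisson structures.
For formal deformations this is a theorem of Dolgushev \cite{Do}.
When the deformation parameter is given a numerical value much less is known, and even noetherianity is no longer automatic.
A formula of Coll, Gerstenhaber and Giaquinto \cite{CGG} produces many such deformations: it attaches an algebra $R=(A,\ast)$ to any \emph{solvable pair} $(\Delta,\Gamma)$ of derivations of a commutative algebra $A$.
It was used by Pym \cite{Pym} in dimension four, and by Lecoutre and Sierra \cite{LS} when $\Delta$ is a single Jordan block.
Beck and Lecoutre \cite{BL} showed that $R$ is Artin-Schelter regular for every linear solvable pair on a polynomial ring.
When moreover the eigenvalues of $\Gamma$ are distinct and nonzero, they computed the Nakayama automorphism of $R$ and deduced that $R$ is Calabi-Yau if and only if $\Delta\wedge\Gamma$ is unimodular.

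Our purpose is to prove this equivalence for \emph{every solvable pair on every finitely generated commutative algebra} $A$.
We show in Theorem~\ref{main} that $R$ is Calabi-Yau if and only if $A$ is smooth and $\Delta\wedge\Gamma$ is unimodular.
We also show that $R$ is skew Calabi-Yau if and only if $A$ is smooth and has a volume form $\eta$, in which case its Nakayama automorphism is
\[
f\longmapsto\sum_{i\geqslant0}\Delta^i(f)\binom{\Gamma+\diver_\eta(\Gamma)-1}{i}(1).
\]
For a linear pair this is $(\id+\Delta)^{\tr(\Gamma)-1}$, whatever the eigenvalues and the Jordan type of $\Gamma$.
Along the way we prove that $R$ is always finitely presented and noetherian, and that it is Auslander regular and Cohen-Macaulay when $A$ is smooth of pure dimension.

Several general results come close to this setting.
Wu and Zhu \cite{WZ} relate the first order term of the Nakayama automorphism of a filtered deformation to the modular derivation.
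Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite{HNUVVW} describe the Nakayama automorphism of a graded $2$-cocycle twist of an $N$-Koszul Artin-Schelter regular algebra, which offers another approach to linear pairs.
Gelaki \cite{Ge} proves that cocycle twists of coordinate rings of connected solvable groups are affine and noetherian.
These results rely on a suitable filtration, a grading, or an algebraic group.
For a general solvable pair, however, $\Gamma$ need not be locally finite, and the graded ring of the filtration $(\ker\Delta^{i+1})_i$ need not be finitely generated (Example~\ref{exDF}).

The article has five sections.
Section~\ref{sec-formula} extends the deformation formula to modules and inverts it.
In Section~\ref{sec-ore} we show that the ring of differential operators $A[t;\Gamma]$ is also an Ore extension of $R$ (Theorem~\ref{ore}).
This is in the spirit of the invariance of smash products under Drinfeld twists \cite{BPV}, and no localization is needed, in contrast with \cite[Section 2.6]{BL}.
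Section~\ref{sec-finite} deals with finite presentation and regularity.
In Section~\ref{sec-dual} we determine $\Ext_{R^e}(R,R^e)$ by computing the same invariant of $A[t;\Gamma]$ in two ways; there the initial algebra may even be noncommutative.
Section~\ref{sec-CY} contains the Calabi-Yau criterion and examples.
Two general homological facts are proved in the appendices.

Throughout, $\kk$ is a field of characteristic zero, noetherian means left and right noetherian, and $T^e=T\otimes T^{\op}$.
The letter $A$ always denotes a nonzero finitely generated commutative $\kk$-algebra.

\section{The deformation formula and its inverse}\label{sec-formula}

Let $S$ be a $\kk$-algebra, not necessarily commutative.
Following \cite{BL}, a \emph{solvable pair} on $S$ is a pair $(\Delta,\Gamma)$ of derivations such that $\Delta\Gamma-\Gamma\Delta=\Delta$ and $\Delta$ is locally nilpotent.
We fix such a pair. For every polynomial $P$ we have
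\begin{equation}\label{comm}
\Delta P(\Gamma)=P(\Gamma+1)\Delta,\qquad [P(\Delta),\Gamma]=\Delta P'(\Delta).
\end{equation}

\begin{definition}
A \emph{$\Delta$-module} is a right $S$-module $M$ with a locally nilpotent linear operator, again denoted by $\Delta$, such that $\Delta(mf)=\Delta(m)f+m\Delta(f)$.
For $m\in M$, $f\in S$ and $a\in\kk$ we set
\[
m\ast f=\sum_{i\geqslant0}\Delta^i(m)\binom{\Gamma}{i}(f),\qquad
\phi_a(m)=(\id+\Delta)^a(m)=\sum_{i\geqslant0}\binom{a}{i}\Delta^i(m),
\]
where $\binom{x}{i}=x(x-1)\cdots(x-i+1)/i!$.
We write $M_\ast=(M,\ast)$ and $R=R_{(\Delta,\Gamma)}=(S,\ast)$.
For $m\neq0$, the largest $i$ such that $\Delta^i(m)\neq0$ is denoted by $\varepsilon(m)$.
\end{definition}

The product of $R$ is associative \cite{CGG}; this is also part of Theorem~\ref{ore}.
When $S=A$, the associated Poisson bracket is $\{f,g\}=\Delta(f)\Gamma(g)-\Delta(g)\Gamma(f)$.
Assertions (2) and (3) below are in \cite[Sections 2.3 and 2.4]{BL} for $M=S$ commutative.

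\begin{lemma}\label{basic}
Let $M$ be a $\Delta$-module, $m\in M$ and $f\in S$.
\begin{enumerate}
\item We have $mf=\sum_{i\geqslant0}\Delta^i(m)\ast\binom{-\Gamma}{i}(f)$.
\item We have $\phi_a(m\ast f)=\phi_a(m)\ast\phi_a(f)$ for all $a\in\kk$.
\item Assume that $S$ is a domain, $M$ is torsion-free, and $m,f$ are nonzero. Then $m\ast f\neq0$ and $\varepsilon(m\ast f)=\varepsilon(mf)=\varepsilon(m)+\varepsilon(f)$. In particular $R$ is a domain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Chu-Vandermonde identity, the right-hand side equals $\sum_n\Delta^n(m)\binom{\Gamma-\Gamma}{n}(f)=mf$.

(2) By \eqref{comm} we have $\Delta\binom{\Gamma}{i}=\big(\binom{\Gamma}{i}+\binom{\Gamma}{i-1}\big)\Delta$, whence $\Delta(m\ast f)=\Delta(m)\ast f+\phi_1(m)\ast\Delta(f)$.
This is the assertion for $a=1$.
It follows for all positive integers $a$, and both sides are polynomial in $a$.

(3) Let $p=\varepsilon(m)$ and $q=\varepsilon(f)$.
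Then $\Delta^{p+q}(mf)=\binom{p+q}{p}\Delta^p(m)\Delta^q(f)\neq0$ and $\Delta^{p+q+1}(mf)=0$.
Since $\Gamma$ does not increase $\varepsilon$, the other terms of $m\ast f$ are killed by $\Delta^{p+q}$.
\end{proof}

\section{A common Ore extension}\label{sec-ore}

Let $E=S[t;\Gamma]$, so that $tf=ft+\Gamma(f)$.
For a $\Delta$-module $M$, we view an element $x=\sum m_nt^n$ of the right $E$-module $M[t]=M\otimes_SE$ as the polynomial function $x(a)=\sum a^nm_n$ of $a\in\kk$.
For $x\in M[t]$ and $y\in E=S[t]$ we then have
\begin{equation}\label{eval}
(xt)(a)=a\,x(a),\qquad (ty)(a)=(\Gamma+a)\big(y(a)\big).
\end{equation}
Define $\iota:M\to M[t]$ by $\iota(m)=\sum_i\Delta^i(m)\binom{t}{i}$.
Thus $\iota(m)(a)=\phi_a(m)$, and $\iota$ is injective.

\begin{theorem}\label{ore}
Let $M$ be a $\Delta$-module, $m\in M$ and $f\in S$.
\begin{enumerate}
\item We have $\iota(m)\iota(f)=\iota(m\ast f)$. Hence $R$ is an algebra, embedded in $E$ by $\iota$, and $M_\ast$ is a right $R$-module.
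\item Every element of $M[t]$ can be written uniquely as $\sum\iota(m_n)t^n$.
\item We have $t\,\iota(f)=\iota(\phi_{-1}(f))\,t+\iota(\Gamma(f))$.
\end{enumerate}
Consequently $\Gamma$ is a $\phi_{-1}$-derivation of $R$ and, identifying $R$ with $\iota(R)$,
\[
S[t;\Gamma]=R[t;\phi_{-1},\Gamma].
\]
\end{theorem}

\begin{proof}
(1) For $y\in E$, equation \eqref{eval} and the Chu-Vandermonde identity give
\[
(\iota(m)y)(a)=\sum_i\Delta^i(m)\binom{\Gamma+a}{i}(y(a))=\phi_a(m)\ast y(a).
\]
Take $y=\iota(f)$ and apply Lemma~\ref{basic}(2).

(2) The map $\sum m_nt^n\mapsto\sum\iota(m_n)t^n$ sends the function $x$ to $a\mapsto\phi_a(x(a))$.
Its inverse is obtained by replacing $\phi_a$ with $\phi_{-a}$.

(3) By \eqref{comm} we have $\Gamma\phi_a=\phi_a\Gamma-a\Delta\phi_{a-1}$.
Therefore $(\Gamma+a)\phi_a(f)=a\phi_{a-1}(f)+\phi_a(\Gamma(f))$, and we conclude by \eqref{eval}.
\end{proof}

\begin{corollary}\label{noeth}
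The algebra $R$ is noetherian if and only if $S$ is, and $R^e$ is noetherian if and only if $S^e$ is.
\end{corollary}

\begin{proof}
An Ore extension $T[t;\sigma,\partial]$ with $\sigma$ bijective is free over $T$ on both sides, and it is noetherian if and only if $T$ is.
Now $E$ is such an extension of both $S$ and $R$, and $E^e$ is a twofold such extension of both $S^e$ and $R^e$.
\end{proof}

\section{Finiteness and regularity of $R_{(\Delta,\Gamma)}$}\label{sec-finite}

\subsection{Generators and relations}

In this subsection $S=A$.
Choose a finite dimensional $\Delta$-stable subspace $V\ni1$ that generates $A$.
Choose integers $N\geqslant0$ and $p\geqslant1$ such that $\Delta^{N+1}(V)=0$ and $\Gamma(V)\subseteq V^p$, and set $V_n=V+\Gamma(V)+\cdots+\Gamma^n(V)$.
By \eqref{comm}, each $V_n$ is stable by $\Delta$ and killed by $\Delta^{N+1}$.
The next proof uses twice an observation going back to Hurwitz \cite{Hu}: in a term of a high derivative of a product, at most one factor is differentiated very often.

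\begin{theorem}\label{fp}
The algebra $R$ is generated by $V_r$, where $r=2(p-1)N$, and it is finitely presented.
\end{theorem}

\begin{proof}
\emph{Generators.}
Let $R'$ be the subalgebra of $R$ generated by $V_r$.
An ordinary product $V_{r_1}\cdots V_{r_{j-1}}$ is stable by $\Delta$ and killed by $\Delta^{(j-1)N+1}$.
Hence Lemma~\ref{basic}(1) gives, by induction on the number of factors,
\begin{equation}\label{convert}
V_{r_1}V_{r_2}\cdots V_{r_p}\subseteq V_{r_1}\ast V_{r_2+N}\ast\cdots\ast V_{r_p+(p-1)N}.
\end{equation}
By the Leibniz rule, $\Gamma^{r+1}(V)\subseteq\Gamma^r(V^p)$ lies in the sum of the $V_{r_1}\cdots V_{r_p}$ with $r_1+\cdots+r_p=r$.
As $A$ is commutative, we may assume that $r_1$ is the largest index.
Then $r_j\leqslant r/2=(p-1)N$ for $j\geqslant2$, so all the indices on the right of \eqref{convert} are at most $r$.
Thus $\Gamma(V_r)\subseteq R'$.

The subalgebra $R'$ is stable by the automorphisms $\phi_a$, hence by $\Delta=\phi_1-\id$ and by the $\phi_{-1}$-derivation $\Gamma$.
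By Lemma~\ref{basic}(1) it is closed under the ordinary product.
Since it contains $V$, we get $R'=R$.

\emph{Relations.}
Write $R=F/K$, where $F$ is the tensor algebra of $V_r$.
Let $\sigma$ be the locally finite automorphism of $F$ induced by $\phi_{-1}|_{V_r}$, and let $\partial$ be a $\sigma$-derivation of $F$ that lifts $\Gamma$.
Then $E=F[t;\sigma,\partial]/K[t]$.
Since $E=A[t;\Gamma]$ is finitely presented, the ideal $K[t]$ has a finite set of generators.
Moreover $K/K^2$ embeds in the free bimodule $R\otimes V_r\otimes R$ \cite{Le}, so it is finitely generated by Corollary~\ref{noeth}.
We can therefore choose a finitely generated $\sigma$-stable ideal $K_0\subseteq K$ that contains the coefficients of the generators of $K[t]$ and satisfies $K=K_0+K^2$.

Let $K_{n+1}$ be the smallest $\sigma$-stable ideal containing $K_n+\partial(K_n)$.
It is finitely generated because $\sigma$ is locally finite.
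The union $K_\infty$ of the $K_n$ is stable by $\sigma$ and $\partial$, so $K_\infty[t]$ is an ideal, and thus $K_\infty=K$.
In particular $K_1\subseteq K_0+K_m^2$ for some $m$.
The ideals
\[
J_n=K_n+\sum_{i+j=n}K_{m+i}K_{m+j}
\]
are $\sigma$-stable and satisfy $J_n+\partial(J_n)\subseteq J_{n+1}$.
By induction $K_{n+1}\subseteq J_n$ for all $n$.
If $i+j=2m$ then $\min(i,j)\leqslant m$, so $J_{2m}=K_{2m}$.
Hence $K_{2m+1}=K_{2m}$, and $K=K_{2m}$ is finitely generated.
\end{proof}

\subsection{Homological smoothness}

Given a locally nilpotent derivation $\delta$ of an algebra $T$, let $\cM(T,\delta)$ be the category of right $T$-modules equipped with a locally nilpotent operator $\delta$ satisfying the Leibniz rule, with the $T$-linear maps commuting with $\delta$ as morphisms.
Differentiating Lemma~\ref{basic}(2) at $a=0$ shows that $\delta=\log(\id+\Delta)$ is a locally nilpotent derivation of $R$, and that $M\mapsto M_\ast$ is a functor $\cM(S,\Delta)\to\cM(R,\delta)$.
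The next result is an analogue, for the additive group, of Zhang's equivalence for graded twists \cite{Zh}.

\begin{proposition}\label{gldim}
This functor is an equivalence. Consequently $R$ has finite right global dimension if and only if $S$ has.
\end{proposition}

\begin{proof}
The functor is fully faithful by Lemma~\ref{basic}(1) and the relation $\Delta=e^\delta-\id$.
Let $Q\in\cM(R,\delta)$ and set $\Delta=e^\delta-\id$ on $Q$.
Then $P=Q\otimes_\kk S$ is a $\Delta$-module for $\Delta\otimes\id+\id\otimes\Delta$.
The map $x\otimes f\mapsto(x\otimes1)\ast f$ is $\sum_i\Delta^i\otimes\binom{\Gamma}{i}$, which has inverse $\sum_i\Delta^i\otimes\binom{-\Gamma}{i}$.
So $P_\ast$ is the free $R$-module on the vector space $Q\otimes1$, and there is an $R$-linear surjection $\pi:P_\ast\to Q$ with $\pi(x\otimes1)=x$.
It commutes with $\delta$, because it does so on generators.
Its kernel is stable by $\Delta$, so it is an $S$-submodule by Lemma~\ref{basic}(1).
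Thus $Q\cong(P/\ker\pi)_\ast$.
The second assertion now follows from Lemma~\ref{appB}.
\end{proof}

An algebra $T$ is \emph{homologically smooth} if it has a finite resolution by finitely generated projective $T^e$-modules.
Then $T$ has finite global dimension.
So does $T^e$, since the tensor product of two such resolutions shows that $T^e$ is homologically smooth.

\begin{corollary}\label{smooth}
If $S^e$ is noetherian and $S$ is homologically smooth, then $R$ is homologically smooth.
For $S=A$, the following are equivalent: $A$ is smooth; $R$ is homologically smooth; $R$ has finite global dimension.
\end{corollary}

\begin{proof}
The property of being noetherian of finite global dimension passes to opposite algebras.
By Corollary~\ref{noeth} and Proposition~\ref{gldim} it also passes to deformations by solvable pairs.
Starting from $S\otimes S^{\op}$, we deform the first factor to get $R\otimes S^{\op}$, take the opposite algebra $S\otimes R^{\op}$, and deform the first factor again to get $R^e$.
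So $R^e$ is noetherian of finite global dimension, and $R$ is homologically smooth.
For $A$, smoothness, homological smoothness and finite global dimension are equivalent, so the second assertion follows from the first one and Proposition~\ref{gldim}.
\end{proof}

\subsection{The Auslander and Cohen-Macaulay properties}

For a finitely generated module $M$ over a noetherian algebra $T$, let $j_T(M)=\inf\{i\mid\Ext^i_T(M,T)\neq0\}$.
The algebra $T$ is \emph{Auslander regular} if it has finite global dimension and $j_T(M')\geqslant i$ for every submodule $M'$ of every $\Ext^i_T(M,T)$.
It is \emph{Cohen-Macaulay} if $j_T(M)+\GK M=\GK T$ for all such $M\neq0$.

\begin{proposition}\label{auslander}
Let $S=A$. Then $\GK R=\dim A$.
If $A$ is smooth of pure dimension, then $R$ is Auslander regular and Cohen-Macaulay.
\end{proposition}

\begin{proof}
Let $T$ be $A$ or $R$, so that $E=T[t;\sigma,\Gamma]$ with $\sigma=\id$ or $\sigma=\phi_{-1}$.
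By Theorem~\ref{fp}, $T$ is generated by a finite dimensional $\sigma$-stable subspace $W\ni1$.
Take $c\geqslant1$ with $\Gamma(W)\subseteq W^c$, powers being computed in $T$.
Then $W^nt\subseteq tW^n+W^{n+c-1}$, and so
\[
(W+\kk t)^n\subseteq\sum_{i\leqslant n}t^iW^{cn},\qquad \sum_{i\leqslant n}t^iW^n\subseteq(W+\kk t)^{2n}.
\]
Hence $\GK(E\otimes_TM)=\GK M+1$ for every finitely generated left $T$-module $M\neq0$, and likewise on the right.
Taking $M=T$ gives $\GK R=\GK E-1=\dim A$.

Let $A$ be smooth of pure dimension.
The filtration of $A[t;\Gamma]$ by the degree in $t$ has associated graded ring $A[t]$, which is Auslander regular and Cohen-Macaulay.
Auslander regularity lifts to $E$, and the grade of a module equals that of its graded module for a good filtration \cite{Bj}.
The same holds for its Gelfand-Kirillov dimension \cite{MS}.
So $E$ is Cohen-Macaulay too.
As $E$ is free over $R$ on both sides, we have $\Ext^i_E(E\otimes_RM,E)\cong\Ext^i_R(M,R)\otimes_RE$ and $j_E(E\otimes_RM)=j_R(M)$, and likewise on the right.
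For a submodule $M'$ of $\Ext^i_R(M,R)$ we get $j_R(M')=j_E(M'\otimes_RE)\geqslant i$.
Finally $j_R(M)+\GK M=\GK E-1=\GK R$.
\end{proof}

\section{The dualizing bimodule of $R_{(\Delta,\Gamma)}$}\label{sec-dual}

For an algebra $T$, set $U^i(T)=\Ext^i_{T^e}(T,T^e)=H^i(T,T\otimes T)$.
The Hochschild cohomology is taken for the outer structure of $T\otimes T$, and $U^i(T)$ is a bimodule through the inner structure $x\cdot(u\otimes v)\cdot y=uy\otimes xv$.
For a bimodule $M$ and an automorphism $\tau$, we denote by $M^\tau$ the bimodule with right action $m\cdot y=m\tau(y)$; the notation ${}^\tau M$ is similar.

\begin{definition}\label{defCY}
An algebra $T$ is \emph{skew Calabi-Yau of dimension $d$}, with \emph{Nakayama automorphism} $\mu$, if it is homologically smooth, $U^i(T)=0$ for $i\neq d$, and $U^d(T)\cong T^\mu$.
It is \emph{Calabi-Yau} if one can take $\mu=\id$.
\end{definition}

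An isomorphism $U^d(T)\cong T^\mu$ amounts to an element $e$ that is a basis of $U^d(T)$ on each side and satisfies $ef=\mu(f)e$.

A derivation $\partial$ of $T$ acts on Hochschild cochains by
\[
(\cL_\partial\varphi)(x_1,\dots,x_i)=(\partial\otimes\id+\id\otimes\partial)\varphi(x_1,\dots,x_i)-\sum_j\varphi(x_1,\dots,\partial x_j,\dots,x_i).
\]
This induces an action of the Lie algebra of derivations on $U^i(T)$, which satisfies the Leibniz rule on both sides.
It is the first order part of the natural action of the automorphism $\id+\epsilon\partial$ of $T\otimes\kk[\epsilon]$, where $\epsilon^2=0$.
It can therefore be computed on any free resolution carrying a compatible action of $\partial$.

\subsection{Deforming the dualizing bimodule}

Assume that $S^e$ is noetherian, fix $d\geqslant0$ and set $L=U^d(S)$.
We write $\Delta,\Gamma$ for the operators $\cL_\Delta,\cL_\Gamma$ on $L$.
By choosing finite dimensional $\Delta$-stable generating subspaces of successive kernels, we obtain a $\Delta$-equivariant resolution of $S$ by bimodules $S\otimes Y_i\otimes S$, where $\dim Y_i<\infty$ and $\Delta$ is nilpotent on $Y_i$.
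As $\Delta$ is locally nilpotent on $\Hom_\kk(Y_d,S\otimes S)$, it is locally nilpotent on $L$.

Thus $(\Delta,\Gamma)$ is a solvable pair on the square zero extension $S\oplus L$.
The corresponding deformation is $R\oplus L_\ast$, which makes $L_\ast$ an $R$-bimodule.

\begin{theorem}\label{transfer}
Let $S$ be a domain such that $S^e$ is noetherian.
Then $U^d(R)=0$ if and only if $L=0$.
If $L$ is isomorphic, as a right module, to a nonzero right ideal of $S$, then there is an isomorphism of $R$-bimodules
\[
U^d(R)\cong(L_\ast)^{\phi_{-1}}.
\]
\end{theorem}

\begin{proof}
Set $X=U^{d+1}(E)$.
By Corollary~\ref{noeth}, Proposition~\ref{appA} applies to both descriptions of $E$.

For $E=S[t;\Gamma]$, it identifies the $E$-bimodule $X$ with the ideal $L[t]$ of $(S\oplus L)[t;\Gamma]$.
By Theorem~\ref{ore} applied to $S\oplus L$, the subspace $\iota(L)$ is an $R$-subbimodule isomorphic to $L_\ast$, and $X=\bigoplus_n\iota(L)t^n$.
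For $E=R[t;\phi_{-1},\Gamma]$, it provides an $R$-subbimodule $U'\cong U^d(R)^{\phi_1}$ of $X$ such that $U'\otimes_RE\to X$ is bijective.
This proves the first assertion, and for the second one it suffices to show that $U'=\iota(L)$.

For $x=\sum_{n\leqslant m}\iota(l_n)t^n$ with $l_m\neq0$, put $\deg x=m$.
Clearly $\deg(xt)=\deg x+1$.
For $0\neq f\in R$ we have $\deg(x\,\iota(f))=\deg x$, since the coefficient $l_m\ast\phi_{-m}(f)$ is nonzero by Lemma~\ref{basic}(3).

The right $E$-module $X=L\otimes_SE$ is isomorphic to a right ideal of the noetherian domain $E$, so any two of its nonzero submodules meet.
If $u,u'\in U'$ are nonzero, then
\[
0\neq uE\cap u'E=\bigoplus_n\big(u\,\iota(R)\cap u'\iota(R)\big)t^n,
\]
and therefore $\deg u=\deg u'$.
So all nonzero elements of $U'$ have the same degree $c\geqslant0$, and $\sum_{n\leqslant m}u_nt^n$ has degree $c+m$ whenever $u_n\in U'$ and $u_m\neq0$.
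Writing a nonzero element of $\iota(L)$ in this form, we obtain $c=m=0$.
The equality $c=0$ gives $U'\subseteq\iota(L)$, and $m=0$ gives the reverse inclusion.
\end{proof}

\subsection{The Nakayama automorphism}

For $c\in\ker\Delta$, acting on $S$ by left multiplication, define
\begin{equation}\label{psi}
\psi_c(f)=\sum_{i\geqslant0}\Delta^i(f)\binom{\Gamma+c}{i}(1)=f+\Delta(f)c+\Delta^2(f)\frac{c^2-c+\Gamma(c)}{2}+\cdots.
\end{equation}
If $c\in\kk$ then $\psi_c=\phi_c$.
By the Chu-Vandermonde identity, $\psi_c\phi_a=\psi_{c+a}$ for all $a\in\kk$.

\begin{theorem}\label{naka}
Let $S$ be a skew Calabi-Yau domain of dimension $d$ such that $S^e$ is noetherian.
Let $e$ be a basis of $L=U^d(S)$ on each side, with $ef=\nu(f)e$, and define $\gamma\in S$ by $\Gamma(e)=-\gamma e$.
Then $\Delta(e)=0$, $\Delta(\gamma)=0$, and $R$ is skew Calabi-Yau of dimension $d$.
Moreover $e$ is a basis of $(L_\ast)^{\phi_{-1}}\cong U^d(R)$ on each side, and the corresponding Nakayama automorphism of $R$ is $\psi_{\gamma-1}\circ\nu$.
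\end{theorem}

\begin{proof}
By Lemma~\ref{basic}(3), every nonzero $l\in L=eS$ satisfies $\varepsilon(l)\geqslant\varepsilon(e)$.
Hence $\Delta(e)=0$.
It follows that $\nu$ commutes with $\Delta$ and, by \eqref{comm}, that $\Delta(\gamma)=0$.

We have $e\ast f=ef$, so $e$ is a basis of $L_\ast$ on the right.
Write $\binom{\Gamma}{i}(e)=b_ie$, so that $b_0=1$ and $\Delta(b_i)=0$.
Then $f\ast e=\big(\sum_i\Delta^i(f)b_i\big)e$.
The map $f\mapsto\sum_i\Delta^i(f)b_i$ is the sum of the identity and of a map that lowers $\varepsilon$, so it is bijective.
Thus $e$ is also a basis on the left, and $e\ast f=\chi(f)\ast e$ for an automorphism $\chi$ of $R$.

In $(S\oplus L)[t;\Gamma]$ we have $\iota(e)=e$ and $et=(t+\gamma)e$. Therefore
\[
\iota(\chi(f))\,e=e\,\iota(f)=\sum_i\Delta^i(\nu(f))\binom{t+\gamma}{i}e.
\]
The element $e$ is a basis of the left $E$-module $L[t]$, so we may cancel it.
Evaluating at $0$ by means of \eqref{eval} then yields $\chi=\psi_\gamma\nu$.
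We conclude by Corollary~\ref{smooth} and Theorem~\ref{transfer}, since $\chi\phi_{-1}=\psi_\gamma\phi_{-1}\nu=\psi_{\gamma-1}\nu$.
\end{proof}

\section{The Calabi-Yau criterion}\label{sec-CY}

From now on $S=A$.

\subsection{Volume forms and unimodularity}

Assume that $A$ is smooth of pure dimension $d$.
A \emph{volume form} is a basis $\eta$ of the $A$-module $\Omega^d_A$.
The divergence $\diver_\eta(\partial)$ of a derivation $\partial$ is defined by requiring that the Lie derivative of $\eta$ along $\partial$ be $\diver_\eta(\partial)\eta$.
A Poisson bracket on $A$ is \emph{unimodular} if, for some volume form $\eta$, the modular derivation $m_\eta(f)=\diver_\eta\{-,f\}$ is zero.

The fundamental local isomorphism \cite[III.7]{Ha}, applied to the diagonal, gives $U^i(A)=0$ for $i\neq d$ and identifies $U^d(A)$ with the symmetric bimodule $\Hom_A(\Omega^d_A,A)$.
This identification is canonical, so it is compatible with the automorphisms $\id+\epsilon\partial$, and $\cL_\partial$ is the Lie derivative.
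The bases $e$ of $U^d(A)$ are the duals of the volume forms $\eta$, and
\begin{equation}\label{lie}
\cL_\partial(e)=-\diver_\eta(\partial)\,e.
\end{equation}

The following formula is \cite[Section 8.1]{BL} when $A$ is a polynomial ring.

\begin{lemma}\label{modular}
Let $A$ be a smooth domain with a volume form $\eta$.
The modular derivation of $\Delta\wedge\Gamma$ is $m_\eta=(1-\diver_\eta(\Gamma))\Delta$.
\end{lemma}

\begin{proof}
Theorem~\ref{naka} and \eqref{lie} give $\diver_\eta(\Delta)=0$.
Since $\{-,f\}=\Gamma(f)\Delta-\Delta(f)\Gamma$, we get
$m_\eta(f)=\Delta\Gamma(f)-\Gamma\Delta(f)-\Delta(f)\diver_\eta(\Gamma)$, as claimed.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{main}
Let $(\Delta,\Gamma)$ be any solvable pair on a finitely generated commutative $\kk$-algebra $A\neq0$, and let $R=R_{(\Delta,\Gamma)}$.
\begin{enumerate}
\item The algebra $R$ is skew Calabi-Yau of dimension $d$ if and only if $A$ is smooth of pure dimension $d$ and has a volume form.
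The Nakayama automorphisms of $R$ are then exactly the maps
\[
\mu_\eta(f)=\sum_{i\geqslant0}\Delta^i(f)\binom{\Gamma+\diver_\eta(\Gamma)-1}{i}(1),
\]
where $\eta$ ranges over the volume forms.
\item The algebra $R$ is Calabi-Yau of dimension $d$ if and only if $A$ is smooth of pure dimension $d$ and $\Delta\wedge\Gamma$ is unimodular.
When $A$ is a smooth domain of dimension $d$ and $\Delta\neq0$, this means that $\diver_\eta(\Gamma)=1$ for some volume form $\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{smooth} we may assume that $A$ is smooth, hence a finite product of domains.
Derivations kill the idempotents of $A$, so $R$ and the $U^i(R)$ split accordingly.
We may thus assume that $A$ is a domain.
The invertible module $L=U^{\dim A}(A)$ is isomorphic to a nonzero ideal.
By Theorem~\ref{transfer}, $U^i(R)$ is nonzero only for $i=\dim A$, so we may also assume that $d=\dim A$, and then $U^d(R)\cong(L_\ast)^{\phi_{-1}}$.

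(1) If $\eta$ is a volume form, apply Theorem~\ref{naka} to the dual basis $e$.
Here $\nu=\id$, and $\gamma=\diver_\eta(\Gamma)$ by \eqref{lie}.
So $R$ is skew Calabi-Yau with Nakayama automorphism $\psi_{\gamma-1}=\mu_\eta$.

Conversely, suppose that $R^\mu\cong(L_\ast)^{\phi_{-1}}$ and let $e\in L$ be the image of $1$.
Then $L=e\ast R$, so $\varepsilon(l)\geqslant\varepsilon(e)$ for all nonzero $l\in L$, by Lemma~\ref{basic}(3).
As $\Delta$ is locally nilpotent on $L$, this forces $\Delta(e)=0$.
Hence $L=e\ast R=eA$, and $e$ is dual to a volume form $\eta$.
Theorem~\ref{naka} then gives $\mu=\mu_\eta$.

(2) By (1), $R$ is Calabi-Yau if and only if $\mu_\eta=\id$ for some volume form $\eta$.
If $\Delta=0$, then $\mu_\eta=\id$ and $m_\eta=0$ for every $\eta$.
Otherwise choose $f$ with $\varepsilon(f)=1$.
By \eqref{psi} we have $\psi_c(f)=f+c\Delta(f)$, while $\psi_0=\id$.
So $\mu_\eta=\id$ if and only if $\diver_\eta(\Gamma)=1$, which is equivalent to $m_\eta=0$ by Lemma~\ref{modular}.
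\end{proof}

\subsection{The polynomial case}

On $\kk[X_0,\dots,X_n]$ the volume form is unique up to a scalar, and $\diver(\Gamma)=\sum_i\partial_{X_i}\Gamma(X_i)$.
Combining Lemma~\ref{basic}(3), Corollary~\ref{noeth}, Theorem~\ref{fp}, Proposition~\ref{auslander} and Theorem~\ref{main}, we obtain the following statement.

\begin{corollary}\label{poly}
Let $(\Delta,\Gamma)$ be any solvable pair on $\kk[X_0,\dots,X_n]$.
Then $R$ is a finitely presented noetherian domain, Auslander regular and Cohen-Macaulay.
It is skew Calabi-Yau of dimension $n+1$, with Nakayama automorphism $\psi_{\diver(\Gamma)-1}$.
It is Calabi-Yau if and only if $\Delta\wedge\Gamma$ is unimodular, that is, if and only if $\Delta=0$ or $\diver(\Gamma)=1$.

In particular, for every linear pair with $\Delta\neq0$, the Nakayama automorphism is $\phi_{\tr(\Gamma)-1}$, and $R$ is Calabi-Yau if and only if $\tr(\Gamma)=1$.
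\end{corollary}

\begin{remark}
For generic $\Gamma$, the automorphism given in \cite[Section 8.2]{BL} is the inverse $\phi_{1-\tr(\Gamma)}$.
This corresponds to twisting on the other side in Definition~\ref{defCY}, and it does not affect the Calabi-Yau criterion.
Our sign can be checked on $\Delta=\partial_y$ and $\Gamma=h(x)\partial_x+y\partial_y$.
Then $R=\kk[x][y;h\partial_x]$, and Corollary~\ref{poly} gives $x\mapsto x$, $y\mapsto y+h'(x)$, in agreement with \cite[Theorem 6.13]{Lo}.
\end{remark}

\begin{example}\label{exDF}
On $A=\kk[x,s,y,u,v]$ consider $\Delta=x^3\partial_s+s\partial_y+y\partial_u+x^2\partial_v$.
Daigle and Freudenburg \cite{DF} proved that $\ker\Delta$ is not finitely generated.
Hence neither is the graded ring of the filtration $(\ker\Delta^{i+1})_i$.
Since $\partial_u$ and $\partial_v$ commute with $\Delta$, for all $a\in\kk$ and $P,Q\in\ker\Delta$ we obtain a solvable pair by setting
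\[
\Gamma=ax\partial_x+(3a+1)s\partial_s+(3a+2)y\partial_y+\big((3a+3)u+P\big)\partial_u+\big((2a+1)v+Q\big)\partial_v.
\]
The algebra $R$ is always finitely presented, noetherian and skew Calabi-Yau of dimension $5$.
It is Calabi-Yau if and only if $12a+6+\partial_uP+\partial_vQ=0$.
For instance, every $b\in\ker\Delta$ yields a Calabi-Yau algebra, with $a=-1/2$, $P=\partial_vb$ and $Q=-\partial_ub$.

Now let $w=xv-s\in\ker\Delta$, $P=0$ and $Q=w^2$.
Then $\Gamma(w)=(3a+1)w+xw^2$, so $\Gamma$ is not locally finite.
The Nakayama automorphism sends $v$ to $v+(12a+6+2xw)x^2$, so it is none of the $\phi_c$ with $c\in\kk$.
\end{example}

\appendix

\section{Hochschild cohomology of an Ore extension}

The following result adapts the computation of Liu, Wang and Wu \cite[Section 2]{LWW}.
We include the proof because we cannot assume in advance that the base algebra is skew Calabi-Yau.

\begin{proposition}\label{appA}
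Let $E=T[t;\sigma,\partial]$, where $\sigma$ is an automorphism and $T^e$ is noetherian, and let $i\geqslant0$.
Then $U^{i+1}(E)$ contains a $T$-subbimodule $U'\cong U^i(T)^{\sigma^{-1}}$ such that the multiplication $U'\otimes_TE\to U^{i+1}(E)$ is bijective.
If $\sigma=\id$, then $tu-ut=\cL_\partial(u)$ for all $u\in U'=U^i(T)$.
\end{proposition}

\begin{proof}
There is an exact sequence $0\to E^\sigma\otimes_TE\to E\otimes_TE\to E\to0$, whose first map sends $1\otimes1$ to $t\otimes1-1\otimes t$.
Lifting this map to bar resolutions (see \cite{GG} and \cite[Section 2]{LWW}) gives a long exact sequence, natural in the $E$-bimodule $N$,
\[
\cdots\to H^i(T,N)\xrightarrow{\ \theta\ }H^i(T,{}^\sigma N)\to H^{i+1}(E,N)\to H^{i+1}(T,N)\xrightarrow{\ \theta\ }\cdots,
\]
where $\theta$ is given on cochains by
\[
(\theta\varphi)(x_1,\dots,x_i)=t\,\varphi(x_1,\dots,x_i)-\varphi(\sigma x_1,\dots,\sigma x_i)\,t-\sum_j\varphi(\sigma x_1,\dots,\sigma x_{j-1},\partial x_j,x_{j+1},\dots,x_i).
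\]
Take $N=E\otimes E$.
All the maps are then $E$-bimodule maps for the inner structure, which we denote by dots.
As an outer $T$-bimodule, $N$ is the direct sum of the copies $t^b\cdot(T\otimes T)\cdot t^a$ of $T\otimes T$, for $a,b\geqslant0$.
Since $T^e$ is noetherian, Hochschild cohomology commutes with direct sums.
Setting $U=U^i(T)$ and $U'=H^i(T,{}^\sigma T\otimes T)$, we get
\[
H^i(T,N)=\bigoplus_{a,b}t^b\cdot U\cdot t^a,\qquad H^i(T,{}^\sigma N)=\bigoplus_{a,b}t^b\cdot U'\cdot t^a.
\]
The relations $tx=\sigma(x)t+\partial(x)$ and $xt=t\sigma^{-1}(x)-\partial\sigma^{-1}(x)$ show that, for $u\in U$,
\[
\theta(u)=\alpha(u)\cdot t-t\cdot\beta(u)+\rho(u),
\]
where $\alpha,\beta,\rho$ are linear maps $U\to U'$.
Here $\alpha$ is induced by $\varphi\mapsto(\sigma\otimes\id)\varphi$ and $\beta$ by $\varphi\mapsto(\id\otimes\sigma^{-1})\varphi\sigma^{\otimes i}$, so both are bijective.

Because $\beta$ is bijective, induction on the exponent $b$ shows that $\theta$ is injective and that $\bigoplus_aU'\cdot t^a$ is a complement of its image.
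This holds in every degree, so $U^{i+1}(E)=\operatorname{coker}\theta=\bigoplus_aU'\cdot t^a$.
We have $\alpha(x\cdot u\cdot y)=x\cdot\alpha(u)\cdot\sigma(y)$ for $x,y\in T$, so $\alpha$ is an isomorphism $U^{\sigma^{-1}}\to U'$.
Finally, if $\sigma=\id$, then $\alpha=\beta=\id$ and $\rho=\cL_\partial$, which gives the last assertion.
\end{proof}

\section{Modules over an algebra with a locally nilpotent derivation}

\begin{lemma}\label{appB}
Let $\delta$ be a locally nilpotent derivation of an algebra $T$.
Then $T$ has finite right global dimension if and only if the abelian category $\cM=\cM(T,\delta)$ has finite global dimension.
\end{lemma}

\begin{proof}
For a right $T$-module $N$, let $N[z]$ be the space of polynomials with coefficients in $N$, equipped with the action $(p\cdot f)(z)=p(z)\,e^{z\delta}(f)$ and the operator $\partial_z$.
It is an object of $\cM$.
A $T$-linear map $g:M\to N$ with $M\in\cM$ corresponds to the morphism $m\mapsto g(e^{z\delta}m)$, so $N\mapsto N[z]$ is right adjoint to the forgetful functor.
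Both functors are exact, whence
\[
\Ext^i_{\cM}(M,N[z])\cong\Ext^i_T(M,N).
\]
Every $M'\in\cM$ fits into an exact sequence in $\cM$
\[
0\to M'\xrightarrow{\ e^{z\delta}\ }M'[z]\xrightarrow{\ \partial_z-\delta\ }M'[z]\to0,
\]
where $\delta$ acts on the coefficients; exactness follows from $\partial_z-\delta=e^{z\delta}\partial_ze^{-z\delta}$.
So if $T$ has right global dimension $n$, then $\Ext^i_\cM$ vanishes for $i>n+1$.

Conversely, if $\Ext^i_\cM$ vanishes for $i>n$, then every object of $\cM$ has projective dimension at most $n$ over $T$.
The exact sequence of $T$-modules $0\to N[z]\xrightarrow{z}N[z]\to N\to0$ then shows that every right $T$-module has projective dimension at most $n+1$.
\end{proof}

\end{document}
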